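# The SIRS epidemic on the lattice: survival for arbitrarily long immunity, and a sharp phase transition for short immunity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the SIRS process on $\mathbb Z$ survives for every rate $\mu>0$ of immunity loss, once the infection rate $\lambda$ is large. This answers a question of Lam and Nguyen. We also show that, on any graph of maximal degree $\Delta$, the infected set has an exact additive percolation representation if and only if $\mu\ge(1+\sqrt{\Delta\lambda})^2$. For $\mu\ge18$ and every $d$, we deduce that the process on $\mathbb Z^d$ has a single critical value, decays exponentially below it, and dies out at it. We also prove complete convergence down to the critical value.

## 1. Introduction

In the SIRS process, or contact process with temporary immunity, each site of a graph is susceptible ($S$), infected ($I$) or immune ($R$). A site $x$ with $n_x$ infected neighbours makes the transitions
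$$S\to I\ \text{ at rate }\lambda n_x,\qquad I\to R\ \text{ at rate }1,\qquad R\to S\ \text{ at rate }\mu .$$
Write $\xi_t$ for the configuration, $I_t$ for the infected set and $\mathbf S$ for the all-susceptible configuration. On $\mathbb Z^d$, let $\theta(\lambda,\mu)$ be the probability of survival from one infected site in a susceptible population. Let $\lambda_{\rm CP}$ be the critical value of the contact process. The contact process dominates $I_t$, so $\theta=0$ for $\lambda<\lambda_{\rm CP}$.

### Previous results

The process is not attractive, and the known results give separate sufficient conditions for survival and for extinction.

- Durrett and Neuhauser [DN] found a nontrivial stationary law on $\mathbb Z^2$ for every $\mu>0$ and large $\lambda$. Andjel and Schinazi [AS] found one in every dimension for large $\mu$.
- Van den Berg, Grimmett and Schinazi [BGS] obtained survival for large $\lambda$ when $d\ge2$. On $\mathbb Z$ they proved extinction for each fixed $\lambda$ and small $\mu$. Heeszel and Wascher [HW] gave further criteria in higher dimensions.
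- On $\mathbb Z$, Mountford, Santos, Terra and Vares [MSTV] proved survival, complete convergence and limit theorems for the edge when $\lambda>\lambda_{\rm CP}$ and $\mu$ exceeds a non-explicit $\mu_0(\lambda)$. They proved extinction when $\mu\lambda(1+2\lambda)<(1+\mu)(1+\lambda)$.

Two basic questions remained. The first is whether the process on $\mathbb Z$ can survive at all when $\mu$ is small. Lam and Nguyen [LN] state this as an open question. The second is whether a single critical value separates extinction from survival. Monotonicity in the parameters was not known (see [MSTV, §1.2]), and to our knowledge this question was open for every $d$ and every $\mu\in(0,\infty)$.

### New results

**Theorem 1.** For every $\mu>0$ there is $\lambda_0(\mu)<\infty$ such that the following holds on $\mathbb Z$ for all $\lambda\ge\lambda_0(\mu)$. From any configuration with an infected site, the origin is infected at arbitrarily large times with positive probability. Moreover, there is a translation-invariant stationary law with a positive density of infected sites.

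For the next theorem, order the states by $R<S<I$. Let $I^A_t$ be the infected set when $A$ is initially infected and all other sites are susceptible.

**Theorem 2.** Consider a graph of maximal degree $\Delta\ge1$, and suppose that
$$\mu\ge\big(1+\sqrt{\Delta\lambda}\,\big)^2. \tag{1.1}$$

(a) The processes $I^A$ can be coupled so that $I^{A\cup B}_t=I^A_t\cup I^B_t$ for all $A,B,t$.

(b) If $\lambda'\ge\lambda$, $\mu'\ge\mu$ and $\xi_0'\ge\xi_0$, the two processes can be coupled so that $I_t\subseteq I_t'$ for all $t$. The pair $(\lambda',\mu')$ need not satisfy (1.1).

Conversely, if (1.1) fails, there are sets $A\subset A'$ for which no coupling gives $I^A_t\subseteq I^{A'}_t$ for all $t$.

On $\mathbb Z^d$, condition (1.1) with $\mu>1$ reads $\lambda\le\lambda_*:=(\sqrt\mu-1)^2/(2d)$. Put
$$a_d=2d\lambda_{\rm CP},\qquad \mu_d=\big(\sqrt{a_d}+\sqrt{a_d+1}\,\big)^2 .$$
Since $\lambda_{\rm CP}\le2/d$ [L1, Ch. VI], we have $\mu_d\le 9+4\sqrt5<18$.

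**Theorem 3.** Let $d\ge1$ and $\mu>\mu_d$. There is $\lambda_c\in[\lambda_{\rm CP},\lambda_*)$ with the following properties.

(a) If $\lambda<\lambda_c$, then $\mathbb E|I^{\{0\}}_t|$ decays exponentially.

(b) If $\lambda\le\lambda_c$, every finite infection dies out, and $\xi_t\Rightarrow\delta_{\mathbf S}$ from every initial configuration. Also $\theta(\lambda,\mu)\to0$ as $\lambda\downarrow\lambda_c$.

(c) For every $\lambda>\lambda_c$, we have $\theta(\lambda,\mu)>0$ and there is a nontrivial stationary law.

(d) Let $\lambda>\lambda_c$. Suppose that $\lambda\le\lambda_*$, or that $d=1$, or that $\mu$ exceeds a constant $\mu_d'$ depending only on $d$. Then there is a nontrivial translation-invariant stationary law $\nu$ such that, from every initial configuration,
$$\xi_t\Rightarrow \mathbb P(\text{extinction})\,\delta_{\mathbf S}+\mathbb P(\text{survival})\,\nu .$$

We do not prove uniqueness of the transition for $\mu\le\mu_d$, and our value of $\lambda_0(\mu)$ is enormous.

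Section 2 proves Theorem 1 and is independent of the rest. Section 3 proves Theorem 2. Additive lower bounds for the SIRS process appear in [AS, LN, MSTV], but our representation is exact, so it remains useful at the critical point. Sections 4–6 prove Theorem 3 by adapting arguments of Swart [S] (see also [CS]) and of Bezuidenhout and Grimmett [BG] (see also [L2]). Our arrows and recovery marks are correlated and the model has no evident self-duality, so we give these proofs in full. Auxiliary notation is local to each section.

## 2. Survival on $\mathbb Z$ for every $\mu$

The idea is as follows. Suppose that an interval can keep the infection for time $t$ with probability $e^{-ct}$. Meanwhile the surrounding immunity decays, so an outbreak at time $t$ sweeps through exponentially many sites. These contain so many copies of the interval that one of them keeps the infection for a further time proportional to $t$, at no cost in probability. A longer interval therefore has a smaller $c$. By iteration, the infection eventually outlasts the immunity it creates, and then it spreads.

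### 2.1. Intervals with arbitrary input

Fix $\mu>0$. A *driven process* in a finite interval $W$ is a process on $\{S,I,R\}^W$ with the SIRS rates, in which an arbitrary predictable *input* $a_t\in\{0,1\}^2$ declares whether the two sites adjacent to $W$ are infected. Let $L_a$ be the generator with input $a$. The restriction of a SIRS process or a driven process to a subinterval is a driven process, also after a stopping time.

An interval is *alive* when it contains an infected site. It *lasts* for time $t$ if it is alive throughout $[0,t]$.

**Lemma 2.1.** Consider a SIRS process or a driven process, and disjoint subintervals $W_1,\dots,W_j$. Let $F_i\ge0$ be a function of the state of $W_i$ at time $T$. The state may include a finite memory that is updated at the jumps in $W_i$. Let $\bar F_i$ be the supremum of $\mathbb EF_i$ over all driven processes in $W_i$ with the given initial state. Then $\mathbb E\prod_iF_i\le\prod_i\bar F_i$.

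*Proof.* Let $v^i$ solve the finite system of Bellman equations $\partial_tv^i_t=\max_aL_av^i_t$, with $v^i_0=F_i$. Evaluated along the process in $W_i$, the function $v^i_{T-t}$ is a nonnegative supermartingale for every input. It is a martingale for the maximizing input, so its initial value is $\bar F_i$. These $j$ bounded supermartingales have finite variation and no common jumps. Hence their product is a supermartingale. ∎

Call $c>0$ *attainable* if there are $N$ and $\kappa>0$ such that the following holds for all large $\lambda$ and all $t$: every driven process in an initially alive interval of length $N$ lasts for time $t$ with probability at least $\kappa e^{-ct}$.

In that case Lemma 2.1 gives, for $j$ disjoint alive intervals of length $N$,
$$\mathbb P(\text{none of them lasts for time }u)\le(1-\kappa e^{-cu})^j. \tag{2.1}$$

### 2.2. Every rate is attainable

**Proposition 2.2.** Every $c>0$ is attainable.

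*Proof.* The rate $1$ is attainable with $N=1$. Let $c\le1$ be attainable with constants $N,\kappa$, and put
$$c_1=c\,(1+\mu/32),\qquad c_2=c_1/(1+\mu/16).$$
Since $c_2/c$ is a constant less than $1$, it suffices to show that $c_2$ is attainable. We will choose large constants $s_0,s_1,M$ in this order, and then take $\lambda$ large.

*Step 1: a test function.* Let $V_t$ be the minimal probability that an interval of length $N$ lasts for time $t$, as a function of its initial state. On alive states, $\partial_tV_t=\min_aL_aV_t$. Choose $T$ with $\kappa e^{-cT}\ge e^{-c_1T}$, and set $h=\int_0^Te^{c_1t}V_t\,dt$. On alive states and for every $a$,
$$L_ah\ge\int_0^Te^{c_1t}\partial_tV_t\,dt=e^{c_1T}V_T-1-c_1h\ge-c_1h .$$
The function $h$ vanishes on states without infection, and lies in $[\kappa T,Te^{c_1T}]$ on alive states. So the ratio of any two of its nonzero values is at least $\kappa_1:=\kappa e^{-c_1T}$.

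*Step 2: a change of measure.* Let $W$ be an interval of length $M\ge3N$, partitioned into *cells* of length $N$. Consider a driven process in $W$ that starts with exactly one infected site, lying in the cell $w$. By symmetry, assume that at least $M/3$ sites of $W$ lie to the right of $w$. Number them $1,2,\dots$.

Let $h_t$ be the value of $h$ at the state of $w$, and let $a_s$ be the input to $w$. Define a measure $\mathbb Q$ by the density martingale
$$Z_t=\mathbf 1\{w\text{ lasts for time }t\}\,\frac{h_t}{h_0}\exp\Big(-\int_0^t\frac{(L_{a_s}h)_s}{h_s}\,ds\Big)\le\frac{e^{c_1t}}{\kappa_1}. \tag{2.2}$$
Under $\mathbb Q$, the cell $w$ stays alive. Its other transition rates are multiplied by factors in $[\kappa_1,1/\kappa_1]$. The rates outside $w$ are unchanged.

*Step 3: an outbreak.* Put $m(s)=e^{\mu(s\vee s_0)/4}$ and $\tau=\inf\{s:|I_s|\ge m(s)\}$. We claim that
$$\mathbb Q(\tau\le s_1+1)\ge1/2. \tag{2.3}$$
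Let $A_s$ be the number of sites infected at some time in $[0,s\wedge\tau]$. Each such site is either still infected or has recovered. Hence $\mathbb E_{\mathbb Q}A_s\le D(s)/10$, where $D(s)=10(m(s)+1)(1+s/\kappa_1)$.

Take $s_0$ so large that
$$\sum_{j\ge1}\min(e^{-\mu s_0},j^{-2})\le\tfrac1{10},\qquad e^{\mu s/2}-D(s_0)-2\ge m(s+1)\quad\text{for all }s\ge s_0 .$$

Let $y$ be the first site to the right of $w$ that is not infected during $[0,s_0]$. Suppose that $y\le D(s_0)+1$. Since $w$ is alive, the infection can always reach $y$ in at most $N+D(s_0)+1$ steps to the right. In each step, the next site loses its immunity if necessary and is infected before the current site recovers. So in each unit of time, $y$ is infected with conditional probability bounded below, uniformly in $\lambda\ge1$, in $M$ and in the input. Choose $s_1$ so that $y$ is infected by time $s_1$ with conditional probability at least $9/10$. Then choose $M$ with $M/3>e^{\mu s_1/2}+D(s_1)$.

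Each of the following statements fails with $\mathbb Q$-probability at most $1/10$:

1. $A_{s_0}\le D(s_0)$.
2. $A_{s_1}\le D(s_1)$.
3. If $y\le D(s_0)+1$, then $y$ is infected by time $s_1$.
4. Every initially immune site $j\ge1$ loses that immunity by time $\max(s_0,\frac2\mu\log j)$.

Suppose that all four hold and that $\tau>s_0$. Then $y$ is first infected at a time $s\in(s_0,s_1]$. Suppose also that $\tau>s$.

A site in $(y,e^{\mu s/2}]$ could have been infected before time $s$ only from the right end of $W$. That would require more than $D(s_1)$ sites to have been infected, contrary to statement 2. By statement 4, all sites in $(y,e^{\mu s/2}]$ are therefore susceptible at time $s$. Their number is between $m(s+1)$ and $M$. For large $\lambda$, with conditional probability at least $9/10$, they are all infected within one unit of time, before any of them recovers. Then $\tau\le s+1$. This proves (2.3).

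*Step 4: the gain.* On $\{\tau\le s_1+1\}$, put $\bar\tau=\tau\vee s_0$ and $\sigma=\tau+\mu\bar\tau/8$. Otherwise put $\sigma=s_2:=(1+\mu/8)(s_1+1)$. Thus $\mu s_0/8\le\sigma\le s_2$.

At time $\tau$, at least $e^{\mu\bar\tau/4}/N$ cells are alive. By (2.1) and $c\le1$, the probability that none of them lasts until $\sigma$ is at most $\exp(-\kappa e^{\mu s_0/8}/N)$. This is at most $1/2$ for large $s_0$. Also $c_2\sigma\ge c_1\tau+c_2\mu s_0/16$. Using (2.2) and (2.3), we get
$$\mathbb E\big[e^{c_2\sigma};\,W\text{ lasts for time }\sigma\big]\ge\frac{\kappa_1}4\,e^{c_2\mu s_0/16}\ge1, \tag{2.4}$$
provided that $s_0$ was chosen large enough.

*Step 5: iteration.* Let $\pi(t)$ be the infimum, over alive initial states and inputs, of the probability that $W$ lasts for time $t$. Set $\pi(t)=1$ for $t\le0$. We show that $\pi(t)\ge e^{-c_2(t+s_2)}$ for all $t\ge-s_2$.

This is clear for $t\le0$. Assume it up to $t-\mu s_0/8$. The interval $W$ is alive until the first time $\beta$ at which it has exactly one infected site. On $\{\beta<t\}$, start Steps 2–4 at time $\beta$. By (2.4), the conditional probability of lasting until $t$ is at least
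$$\mathbb E\big[\pi(t-\beta-\sigma);\,W\text{ lasts for a further time }\sigma\big]\ge e^{-c_2(t+s_2)} .$$
So $c_2$ is attainable, with constants $M$ and $e^{-c_2s_2}$. ∎

### 2.3. Proof of Theorem 1

Fix $N,\kappa$ for the rate $c=\mu/8$, and partition $\mathbb Z$ into cells of length $N$. For a large multiple $n$ of $N$, let $J_i=[in,(i+1)n)$, a union of cells. Let $T=\frac2\mu\log n$, so that $e^{-cT}=n^{-1/4}$. Call $J_i$ *good* if at least $\sqrt n$ of its cells are alive.

**Lemma 2.3.** For every $\varepsilon>0$ there is $n$ such that the following holds for all large $\lambda$. For any driven process in $J_{-1}\cup J_0\cup J_1$ with $J_0$ good at time $0$, both $J_{-1}$ and $J_1$ are good at time $T$ with probability at least $1-\varepsilon$.

*Proof.* By symmetry it suffices to treat $J_1$. By (2.1), $J_0$ lasts for time $T$ except with probability $\exp(-\kappa n^{1/4})$.

*The layer of immune sites is thin.* Fix $y\in J_1$. Let $K_t$ be the number of immune sites $x\le y$ such that $[x,y]$ contains no infected site at time $t$. Sites that have been immune since time $0$ contribute at most $3ne^{-\mu t}$ to $\mathbb EK_t$.

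Now suppose that $x$ recovers at time $t-u$, when exactly $j$ cells strictly between the cells of $x$ and $y$ are alive. For this recovery to contribute to $K_t$, the site $x$ must stay immune for time $u$, and none of the $j$ cells may last for time $u$. By Lemma 2.1, this has probability at most $e^{-\mu u}(1-\kappa e^{-cu})^j$. At any time, at most $N$ infected sites correspond to each $j\ge1$, and at most $2N$ correspond to $j=0$. Hence, for $t\ge T/2$,
$$\mathbb EK_t\le3+\int_0^\infty e^{-\mu u}N\big(1+e^{cu}/\kappa\big)\,du=:C_0<\infty .$$
The constant $C_0$ does not depend on $n$ or $\lambda$.

*The layer is crossed.* Fix $K$. Suppose that $J_0$ is alive at time $t$ and $K_t\le K$. To reach $y$, the infection must cross at most $K$ immune sites and at most $K+1$ susceptible stretches of length at most $2n$. Allow time $1/(2K+2)$ for each. For $\lambda$ large given $n$ and $K$, it follows that $y$ is infected by time $t+1$ with probability at least some $\delta_K>0$ that does not depend on $n$.

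Count the integers $t\in[T/2,T-1]$ at which $J_0$ is alive, $K_t\le K$, and $y$ has not yet been infected. The expected count is at most $1/\delta_K$. Therefore
$$\mathbb P(y\text{ is not infected during }[0,T])\le\frac1{\delta_K(T/2-2)}+\frac{C_0}K+e^{-\kappa n^{1/4}} .$$
Take $K$ and then $n$ large. By Markov's inequality, with probability as close to $1$ as we wish, at least half of the cells of $J_1$ are alive at some time in $[0,T]$.

*Many cells stay alive.* Let $z=1-\frac\kappa2n^{-1/4}$. For a cell, set $F=1$ if it is never alive in $[0,T]$, set $F=1/(2z)$ if it is alive at time $T$, and set $F=1/z$ otherwise. Conditioning on the first time the cell is alive shows that $\bar F\le1$. By Lemma 2.1, the product of $F$ over the cells of $J_1$ has mean at most $1$.

If half of these cells have been alive but $J_1$ is not good at time $T$, the product is at least $2^{-\sqrt n}z^{-n/(2N)}$. This tends to infinity with $n$, so that event has small probability. ∎

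Now consider the process on $\mathbb Z$, with $J_0$ good at time $0$. For $i+k$ even, call $(i,k)$ *closed* if $J_i$ is good at time $kT$ but one of $J_{i\pm1}$ is not good at time $(k+1)T$. The intervals $J_{i-1}\cup J_i\cup J_{i+1}$ are disjoint for values of $i$ that differ by at least $4$. Apply Lemmas 2.1 and 2.3 level by level. They show that any finite set $F$ of sites is entirely closed with probability at most $\varepsilon^{|F|/2}$.

This bound is all that the usual contour argument [D, §10] needs. If no open oriented path joins $(0,0)$ to $(0,2k)$, then a contour of some length $\ell$ crosses the diamond between these two points from left to right. At least $\ell/4$ sites determined by the contour are closed. There are at most $C\ell3^\ell$ such contours, since each must start within distance $\ell$ of a tip of the diamond. For small $\varepsilon$ we obtain
$$\mathbb P(J_0\text{ is good at time }2kT)\ge1/2\qquad\text{for every }k .$$

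So with probability at least $1/2$, the interval $J_0$ is good at infinitely many of these times. On that event the origin is almost surely infected at arbitrarily large times. From any configuration with an infected site, $J_0$ becomes good with positive probability.

Finally, start from the all-infected configuration. The probability that $J_0$ is alive throughout $[2kT,2kT+1]$ is at least $1/(2e)$. Hence any Cesàro limit point of the law of $\xi_t$ is a translation-invariant stationary law with a positive density of infection. ∎

## 3. An exact percolation representation

Let $0<p<1$ and $q=1-p$. Call $(\lambda,\mu,p)$ *admissible* if
$$\mu\ge\frac1q+\frac{\Delta\lambda}p, \tag{3.1}$$
and *strictly admissible* if the inequality is strict. The minimum of the right side over $p$ is $(1+\sqrt{\Delta\lambda})^2$. So an admissible $p$ exists exactly when (1.1) holds.

**The structure.** Each site $x$ carries an independent Poisson process of *rings* on $\mathbb R$, of rate $\mu$. Each ring is independently one of the following:

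- a *cross*, with rate $1/q$;
- an *arrow* from $y$ to $x$, with rate $\lambda/p$ for each neighbour $y$;
- a *blank*, with the remaining rate.

Each site also has a *gate*. At every ring of the site, the gate is resampled independently, and is open with probability $p$.

> An arrow into $x$ is *active* if the gate of $x$ is open just **before** it. A cross at $x$ is *active* if the gate of $x$ is closed just **after** it.

A *path* moves forward in time, may jump along active arrows, and never passes an active cross.

Given $\xi_0$, close the gate of each immune site from time $0$ until its first ring. That site remains immune until this ring. Let $I_t$ be the set of sites reached at time $t$ by paths from $I_0\times\{0\}$. A site that leaves $I_t$ is immune until its next ring. All other sites are susceptible.

For $\lambda'\ge\lambda$ and $\mu'\ge\mu$, we add two kinds of *extra marks*. Extra arrows, of rate $\lambda'-\lambda$ per directed edge, transmit infection to any susceptible target. Extra marks of rate $\mu'-\mu$ per site act only on an immune site. They make it susceptible and resample its gate.

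**Proposition 3.1.** The process so defined is the SIRS process with parameters $(\lambda,\mu)$, or $(\lambda',\mu')$ if the extra marks are used.

*Proof.* Split $S$ into $S_1$ and $S_0$ according to whether the gate is open or closed. Without extra marks we obtain a Markov process $\zeta_t$ on $\{I,R,S_0,S_1\}^V$. With $a=\lambda n_x$, its rates are
$$I\to R:\ 1,\qquad R\to S_1:\ \mu p,\qquad R\to S_0:\ \mu q,$$
$$S_0\to S_1:\ \mu p,\qquad S_1\to I:\ a/p,\qquad S_1\to S_0:\ q(\mu-a/p).$$

Let $\hat L$ be its generator and $L$ the SIRS generator. Let $\Lambda$ be the kernel that replaces each $S$ independently by $S_1$ or $S_0$, with probabilities $p$ and $q$. We claim that $\Lambda\hat L=L\Lambda$.

Since $\Lambda$ does not change the infected set, it suffices to check this at one site with $a$ fixed. At $I$ and $R$ it is immediate. At $S$, write $f_0,f_1,f_I$ for the values of a function at $S_0,S_1,I$. The claim is then the identity
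$$p\Big[\frac ap(f_I-f_1)+q\Big(\mu-\frac ap\Big)(f_0-f_1)\Big]+q\mu p\,(f_1-f_0)=a\,(f_I-pf_1-qf_0).$$
Each kind of extra mark satisfies the corresponding identity directly.

The law of $\zeta_0$ is $\Lambda(\xi_0,\cdot)$, and $\Lambda(\xi,\cdot)$ is carried by configurations that project to $\xi$. On a finite graph, $\Lambda e^{t\hat L}=e^{tL}\Lambda$. Induction over times $t_1<\dots<t_k$ now shows that the projection of $\zeta$ is Markov with generator $L$. This is the criterion of Rogers and Pitman [RP]. On an infinite graph of bounded degree, both processes are limits of their finite-volume versions. ∎

Give $I$ the *level* $2$, give $S_1$ the level $1$, and give $R$ and $S_0$ the level $0$. A ring with new gate value $g\in\{0,1\}$ acts on the level of its site as follows.

- Level $2$ becomes $0$ at an active cross, and is otherwise unchanged.
- Level $1$ becomes $2$ at an arrow from a site of level $2$.
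- In all other cases the level becomes $g$.

These maps are monotone. Without extra marks, the levels form a Markov process with rates
$$2\to0:\ 1,\qquad 0\to1:\ \mu p,\qquad 1\to2:\ \lambda n_x/p,\qquad 1\to0:\ q(\mu-\lambda n_x/p)\ge1 . \tag{3.2}$$

**Proof of Theorem 2.** Part (a) holds by the path construction. For (b), use the same rings and initial gates for both processes, and use the extra marks for the second. The initial levels are ordered, rings preserve the order, and extra marks never lower a level.

For the converse, let $x$ have degree $\Delta$. Let $A$ be its set of neighbours, $A'=A\cup\{x\}$ and $a=\Delta\lambda$. Consider the increasing event that $A\subseteq I_s$ for all $s\le t$ and $x\in I_t$. Its probability is $e^{-\Delta t}f_t(\xi_0(x))$. Here $f_t$ is the probability that the cycle $S\to I\to R\to S$, with rates $a,1,\mu$, is in state $I$ at time $t$.

Put $u=f(I)-f(S)$ and $w=f(S)-f(R)$. Then $u'=-(1+a)u-w$ and $w'=au-\mu w$. Hence $v=e^{(1+a)t}u$ satisfies
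$$v''+(\mu-1-a)v'+av=0,\qquad v(0)=1,\quad v'(0)=0 .$$
If (1.1) fails, the damping coefficient $\mu-1-a$ is less than $2\sqrt a$. If it is positive, $v$ oscillates. Otherwise $v$ is decreasing and strictly concave while it is positive. In both cases $v(t)<0$ for some $t$. The increasing event is then more likely from $A$ than from $A'$. ∎

## 4. Uniqueness and sharpness of the transition

From now on the graph is $\mathbb Z^d$ and $\mu>\mu_d$. Let $\lambda_c=\inf\{\lambda:\theta(\lambda,\mu)>0\}$.

The gate values preceding successive rings are i.i.d. So the active arrows are Poisson of rate $\lambda$ per directed edge, and are independent of the set of all crosses. Treating every cross as active gives a contact process with recovery rate $1/q$. Hence $\theta>0$ whenever $(\lambda,\mu,p)$ is admissible and $\lambda q>\lambda_{\rm CP}$.

At $\lambda=\lambda_{\rm CP}/q$, the right side of (3.1) equals $(1+a_d)/q+a_d/p$. Its minimum over $p$ is $\mu_d$. So there is survival at a strictly admissible point, and $\lambda_c<\lambda_*$. By Theorem 2(b), $\theta(\lambda,\mu)>0$ for **every** $\lambda>\lambda_c$.

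**Proof of Theorem 3(a).** Let $\lambda<\lambda_c$ and $m(t)=\mathbb E|I_t^{\{0\}}|$. By the path construction, raising the state of one site increases $\mathbb E^\xi|I_t|$ by an amount in $[0,m(t)]$. In particular $\mathbb E^\xi|I_t|\le|I_0|\,m(t)$, and so $m(s+t)\le m(s)m(t)$. It therefore suffices to show that $\int_0^\infty m(t)\,dt<\infty$.

Suppose not. On configurations with finitely many non-susceptible sites, define
$$h_T(\xi)=\int_0^T\mathbb E^\xi|I_t|\,dt\Big/\int_0^Tm(t)\,dt .$$
Then $Lh_T\ge-|I_0|/\int_0^Tm$. A subsequence converges pointwise to a function $h$ with $Lh\ge0$. This function vanishes in the absence of infection, and equals $1$ for one infected site in a susceptible population. Infections and losses of immunity raise it by an amount in $[0,1]$. Recoveries lower it by an amount in $[0,1]$.

Following [S], take $b>1$ and $f=1-b^{-h}$. For $u\in[0,1]$,
$$b(1-b^{-u})\ge(b-1)u\ge b^u-1 .$$
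So the generator with parameters $(b\lambda,b\mu)$, applied to $f$, is at least $(b-1)b^{-h}Lh\ge0$. Thus $f(\xi_t)$ is a bounded submartingale for that process, and $\theta(b\lambda,b\mu)\ge1-1/b$.

Choose $p$ strictly admissible for $(\lambda,\mu)$. For $b$ close to $1$, both $(b\lambda,b\mu,p)$ and $(b^2\lambda,\mu,bp)$ are admissible. Their rates (3.2) coincide except for the transition $1\to0$, where
$$(1-bp)(\mu-b\lambda n_x/p)\le q\,(b\mu-b\lambda n_x/p).$$
Couple the two level processes as follows. Common marks of rate $1$ reset a site to level $0$. The remaining jumps change a level by one, and we use the basic coupling for them. This preserves the order, and the second process also has the larger initial density of open gates.

Hence $\theta(b^2\lambda,\mu)\ge\theta(b\lambda,b\mu)>0$ for all $b$ close to $1$. This contradicts $\lambda<\lambda_c$. ∎

## 5. A block construction in both time directions

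Write $B_n=[-n,n]^d\cap\mathbb Z^d$, and measure distances in the supremum norm. Fix admissible parameters. We read the structure either forward in time, or backward in time by following paths in reverse. **Everything in this section holds in both directions**, with time measured in the direction of reading.

Let $X_t$ be the set of sites reached by paths, and let $g_t$ be the configuration of gates. We use three elementary properties.

**(P1)** The rings, marked by their types and by the gate values that follow them, form a marked Poisson process. So the *state* $(X_t,g_t)$ is Markov. It is increasing in the initial state. The initial gate of a site affects only the first ring there.

**(P2) Flooding.** Let $\ell\ge1$, and prescribe gate values on $B_\ell$. There is an event of probability at least $c_\ell>0$, determined by the rings in $B_\ell\times(0,1]$, with the following effect. Whatever the initial gates, every point of $B_\ell\times\{0\}$ is joined inside $B_\ell$ to every point of $B_\ell\times\{1\}$, and the final gates are as prescribed. To see this, require no crosses, a first ring opening each gate, a suitable sequence of arrows that leave the gates open, and a last ring at each site.

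**(P3) Killing.** From a state with $|X_0|=k$, we have $X_1=\emptyset$ with probability at least $c^k$, for a constant $c>0$. To see this, let the only rings at each occupied site be two crosses with a closed gate between them, and allow no rings at the other adjacent sites.

The direction *survives* if, from one site and stationary gates, $X_t$ is nonempty for all $t$ with positive probability.

### 5.1. A correlation inequality

**Lemma 5.1.** Let $Q$ be a box and $B\subseteq Q$. Let $\mathcal C\subseteq Q\times[0,T]$ be the set reached from $B\times\{0\}$ inside $Q$, with stationary gates. For finite measures $\sigma_1,\sigma_2$ on $Q\times[0,T]$,
$$\mathbb Ee^{-\sigma_1(\mathcal C)-\sigma_2(\mathcal C)}\ge\mathbb Ee^{-\sigma_1(\mathcal C)}\;\mathbb Ee^{-\sigma_2(\mathcal C)} .$$

*Proof.* It suffices to show that the events $\{\mathcal C\cap A_i=\emptyset\}$, $i=1,2$, are positively correlated for finite sets $A_1,A_2$. The lemma then follows by taking independent Poisson sets $A_i$ with intensities $\sigma_i$.

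*Forward direction.* Harris [H] proved the following. If a monotone Markov chain on a finite partially ordered set jumps only between comparable states, and its initial law is positively associated, then its values at finitely many times are positively associated. This applies to the level process (3.2).

*Backward direction.* Return to forward time, so that $B$ is at time $T$. The set reached from $A_i$ is the infected set of a SIRS process in $Q$ that starts from $\mathbf S$ and has forced infections at the points of $A_i$. Indeed, forced infections commute with $\Lambda$. We must show that the union of two independent such processes is at least as likely to meet $B$ at time $T$ as the process forced at $A_1\cup A_2$.

For the latter process, let $F_t(\xi)$ be the probability of meeting $B$ at time $T$ from $\xi$ at time $t$. It is increasing in $\xi$. Extend functions of $\xi$ multi-affinely to $(\{I\}\cup[0,1])^Q$, reading $s\in[0,1]$ as the mixture $sS+(1-s)R$.

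On this larger space consider the following process. An infected site jumps to $s=0$ at rate $1$. A site with value $s$ is infected at rate $\lambda n_xs$, and otherwise follows
$$s'=(1-s)(\mu-\lambda n_xs).$$
Its generator agrees with $L$ on extended functions. Indeed, with $a=\lambda n_x$,
$$as\big(F_I-sF_S-(1-s)F_R\big)+(1-s)(\mu-as)(F_S-F_R)=sa(F_I-F_S)+(1-s)\mu(F_S-F_R).$$
So its infected set at time $T$ has the same law as for the SIRS process.

Run two independent copies, forced at $A_1$ and at $A_2$. Let $J_t$ be the union of their infected sets, and let $s_x=\min(s^1_x,s^2_x)$ for $x\notin J_t$. The number $n_x$ of neighbours in $J_t$ satisfies $\max_in^i_x\le n_x\le n^1_x+n^2_x$. Hence:

- $x$ joins $J_t$ at rate at least $\lambda n_xs_x$;
- $x$ leaves $J_t$ at rate at most $1$, and then $s_x=0$;
- the right derivative of $s_x$ is at least $(1-s_x)(\mu-\lambda n_xs_x)$.

Since $F_t$ is increasing, $F_t(J_t,s_t)$ is a submartingale. Comparing times $0$ and $T$ proves the claim. ∎

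### 5.2. The finite-size condition

A *seed* centred at $x$ is a cube $x+B_m$ that is fully occupied and has all its gates open. Start from a seed at the origin, with all other sites vacant and closed, and confine paths to $B_{2L}$. We say that $\mathrm{FS}(\varepsilon)$ holds if, for some $m\le L$ and $T$, both of the following have probability greater than $1-\varepsilon$:

- (*top step*) there is a seed centred in $[0,L]^d$ at time $T$;
- (*side step*) there is a seed centred in $\{L\}\times[0,L]^{d-1}$ at some time in $[0,T]$.

**Lemma 5.2.** If the parameters are strictly admissible and the direction survives, then $\mathrm{FS}(\varepsilon)$ holds for every $\varepsilon>0$.

*Proof.* Choose $\alpha\in(0,1)$ with $e\,\alpha^{1/(d2^d)}<\varepsilon/3$. By spatial ergodicity, there is $n$ such that the process from $B_n$ with stationary gates dies out with probability less than $\alpha^2$. We work with this process until the last step.

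*Choice of $m$.* By Borel–Cantelli, all but finitely many sites $y$ ring before time $\sqrt{|y|}$ and cannot be reached from $B_n$ by any sequence of arrows before that time. By (P1), their initial gates do not matter. So we can choose $m\ge n$ such that, with probability greater than $1-\varepsilon/3$, every path of our process is also a path of the process started from the seed $B_m$. Choose $k$ with $(1-c_m)^k<\varepsilon/3$, and put $N=k(4m+1)^d$.

*The boundary is heavily visited.* Let $X^L$ be the process confined to $B_L$, and let $\partial B_L$ be the inner boundary. Put
$$K=|X^L_T|,\qquad W=\int_0^T|X^L_t\cap\partial B_L|\,dt .$$
We claim that, for every $r$,
$$\mathbb P(\text{survival},\ K+W\le r)\to0\qquad\text{as }\min(L,T)\to\infty. \tag{5.1}$$

Let $\mathcal G$ record all gates and rings up to time $T$, except that arrows leading out of $B_L$ are recorded as blanks. Then $X^L$ is $\mathcal G$-measurable. Let $H$ count the recorded blanks, at times $t\le T$, at sites equal or adjacent to a site of $X^L_{t-}\cap\partial B_L$.

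By strict admissibility, given $\mathcal G$, each recorded blank is a true blank independently, with probability bounded below. If all $H$ are true blanks, no path leaves $B_L$ by time $T$. With (P3), this gives $\mathbb P(\text{extinction}\mid\mathcal G)\ge c^{H+K}$ for some $c>0$.

Let $E\in\mathcal G$ be the event that $X^L$ reaches $\partial B_L$ or time $T$. Survival implies $E$. Also
$$\mathbb P(E,\ H+K\le r')\le c^{-r'}\,\mathbb P(E,\ \text{extinction})\to0 .$$
The rings counted by $H$ arrive at rate at most $(2d+1)\mu|X^L_t\cap\partial B_L|$. So $\mathbb P(W\le r,\,H>r')\le(2d+1)\mu r/r'$. Letting $r'\to\infty$ proves (5.1).

*Top and side.* Put $a(L,T)=\mathbb Ee^{-K/N}$ and $b(L,T)=\mathbb Ee^{-W/N}$. By (5.1) and Lemma 5.1, $ab<\alpha^2$ whenever $L,T\ge T_0$, for some $T_0\ge m$.

As $L\to\infty$, $b(L,T_0)\to1$. So we can fix $L\ge T_0$ with $a(L,T_0)<\alpha$. The function $a(L,\cdot)$ is continuous and tends to $1$. Choose $T$ with $a(L,T)=\alpha$. Then $b(L,T)<\alpha$.

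Let $K_1$ and $W_1$ be the contributions to $K$ and $W$ of $[0,L]^d$ and $\{L\}\times[0,L]^{d-1}$. The top and the side are each covered by at most $d2^d$ symmetric copies of these sets. By Lemma 5.1, both $\mathbb Ee^{-K_1/N}$ and $\mathbb Ee^{-W_1/N}$ are at most $\alpha^{1/(d2^d)}$. So $\mathbb P(K_1<N)$ and $\mathbb P(W_1<N)$ are less than $\varepsilon/3$.

*Growing a seed.* If $K_1\ge N$, there are $k$ occupied sites in $[0,L]^d$ at time $T$ with disjoint cubes $x+B_m$. By (P2), one of them is a seed at time $T+1$, except with probability $(1-c_m)^k$.

For the side, start a flooding attempt in $(x+B_m)\times(t,t+1]$ as soon as some $x\in\{L\}\times[0,L]^{d-1}$ lies in $X^L_t$ and this cylinder is disjoint from the earlier ones. Each attempt excludes starting points of total measure at most $(4m+1)^d$. So $W_1\ge N$ forces at least $k$ attempts.

If there are fewer than $k$ attempts, add dummy ones after time $T+1$. The cylinders are disjoint and predictable. By the exponential martingale of the Poisson process, their contents are therefore independent with the usual law. So the first $k$ attempts all fail with probability at most $(1-c_m)^k$.

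Flooding does not depend on the initial gates. By the choice of $m$, $\mathrm{FS}(\varepsilon)$ holds with $T+1$ in place of $T$. ∎

### 5.3. Consequences

Say that a set is *$(K,\ell)$-dense* if more than two thirds of the points $e_1,2e_1,\dots,Ke_1$ lie within distance $\ell$ of it.

**Lemma 5.3.** There is a universal $\varepsilon_0>0$ such that $\mathrm{FS}(\varepsilon_0)$ implies the following.

(i) The survival probability is bounded below uniformly over nonempty initial states.

(ii) For $\ell=13L$ and every initial state,
$$\lim_{K\to\infty}\limsup_{t\to\infty}\mathbb P\big(\text{survival},\ X_t\text{ is not }(K,\ell)\text{-dense}\big)=0 .$$

*Proof.* Assume $\mathrm{FS}(\varepsilon)$. Suppose that there is a seed centred in $B_L$ at some time in $[0,T]$. Make two side steps in the direction $\pm e_1$. Then make top steps until the time lies in $[3T,4T]$. Use reflections to keep the other coordinates in $[-L,L]$, and to keep the top steps in $\pm2Le_1+B_L$.

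This takes at most five steps, all inside $B_{5L}$. By (P1), it produces a seed centred in $\pm2Le_1+B_L$ at a time in $[3T,4T]$, with probability at least $1-5\varepsilon$.

Call a state *good at $j$* if the process from it, confined to $2Lje_1+B_{7L}$, has probability at least $1-\sqrt\varepsilon$ of showing a seed centred in $2Lje_1+B_L$ by time $T$. Start from a state that is good at $0$, and confine paths to $B_{7L}$. Apply Markov's inequality to the conditional probability, at time $3T$, that the steps above fail. It shows that the state at time $3T$ is good at both $1$ and $-1$, with probability at least $1-11\sqrt\varepsilon$. This event depends only on the rings in $B_{9L}\times(0,3T]$.

Given the state at time $3kT$, these events for the various good $j$ have a bounded range of dependence. By [LSS], such a family dominates an independent family whose density tends to $1$ as $\varepsilon\to0$. So the set of good $j$ at time $3kT$ contains the wet set $\mathcal W_k$ of an oriented percolation with parameter as close to $1$ as we wish. Moreover, if $j\in\mathcal W_k$, then $X_t$ meets $2Lje_1+B_{9L}$ for all $t\in[3(k-1)T,3kT]$.

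We use the following facts from [D]. For parameter close to $1$, the percolation survives with probability greater than $0.9$ from one site, and with probability tending to $1$ from long intervals. Given survival, $\mathcal W_k$ converges in law, along each parity, to an ergodic measure of density greater than $0.9$ on the sites of that parity. Together with (P2), this gives (i).

For (ii), start from an occupied site $z$. Flood a seed, follow the percolation to a suitable $j$, and flood again. This shows that any site $z+ie_1$ is occupied at some time, with probability bounded below uniformly in $i$. Repeat this along each axis to reach the origin, and then flood $B_M$. By Lévy's zero–one law, for every $M$, almost surely on survival there is a time at which $B_M$ is occupied with all gates open.

At the first such time, the state is good at every $j$ with $2L|j|+m\le M$. For large $M$, the percolation from these $j$ survives with probability close to $1$. Each $j\in\mathcal W_k$ puts all points $ie_1$ with $2Lj\le i<2Lj+4L$ within distance $13L$ of $X_t$. So (ii) follows from the convergence of $\mathcal W_k$ and the ergodic theorem. ∎

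**Proof of Theorem 3(b) and (c).** Take $q=\mu^{-1/2}$. This is admissible for $\lambda\le\lambda_*$, and strictly admissible for $\lambda<\lambda_*$.

Suppose that one direction survives at $\lambda_c$. By Lemma 5.2, $\mathrm{FS}(\varepsilon_0)$ holds. Its two probabilities are continuous in $\lambda$, so it also holds at some $\lambda<\lambda_c$. That direction then survives at $\lambda$, by Lemma 5.3. But by translation invariance, $\mathbb E|X_t|=\mathbb E|I_t^{\{0\}}|$ in both directions when we start from one site. This contradicts part (a).

So both directions die out for $\lambda\le\lambda_c$. The forward statement gives extinction from finite sets. The backward statement gives $\mathbb P(x\in I_t)\to0$ from every initial configuration, and hence $\xi_t\Rightarrow\delta_{\mathbf S}$. The function $\theta=\inf_t\mathbb P(I_t^{\{0\}}\ne\emptyset)$ is upper semicontinuous in $\lambda$, so it tends to $0$ as $\lambda\downarrow\lambda_c$.

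Now take strictly admissible parameters with $\lambda>\lambda_c$. By Lemma 5.3(ii) in the forward direction, $\mathbb P(0\in I_t^{\mathbb Z^d})$ does not tend to $0$. So the backward direction survives too, and $\mathrm{FS}(\varepsilon_0)$ holds in both directions. It also holds at $\lambda_*$, by turning blanks into arrows.

By Theorem 2(b), for every $\lambda>\lambda_c$ the density of $I_t^{\mathbb Z^d}$ is bounded below. A Cesàro limit point is therefore a nontrivial stationary law. ∎

## 6. Complete convergence

Let $\lambda>\lambda_c$. Build the structure with an infection rate $\lambda_1\in(\lambda_c,\lambda\wedge\lambda_*]$, so that Lemma 5.3 applies in both directions. Add extra arrows of rate $\lambda-\lambda_1$. Paths use only the active arrows of the structure.

Let $I^*_t$ be the set of $x$ such that arbitrarily long paths end at $(x,t)$. This process is stationary and has positive density.

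**Lemma 6.1.** For the forward process $X$ from any initial state, and every site $x$,
$$\mathbb P(X\text{ survives},\ x\in I^*_t\setminus X_t)\to0 .$$

*Proof.* Let $Y$ be the set of sites at time $t+1$ from which a path leads to $(x,2t+1)$. Suppose that $X$ survives and $x\in I^*_{2t+1}$. By Lemma 5.3(ii) in both directions, $X_t$ and $Y$ are both $(K,\ell)$-dense for a fixed $\ell$, except with a probability that vanishes as $t\to\infty$ and then $K\to\infty$.

In that case at least $K/(6\ell+3)$ disjoint translates of $B_\ell$ meet both sets. Condition on all rings and gates outside the time interval $(t,t+1)$. By (P2), these cubes are flooded independently, each with probability at least $c_\ell$. One flooded cube joins $X_t$ to $Y$.

Finally, with probability tending to $1$, every site used by the paths from $Y$ has rung during $(0,t)$. Those paths are then unaffected by the initial gates, so $x\in X_{2t+1}$. ∎

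Let $\xi$ start from any configuration, and let $\mathcal S$ be the event that it survives. By Lemma 5.3(i) and Lévy's zero–one law, almost surely on $\mathcal S$ there is an integer $k$ such that the paths from $I_k\times\{k\}$ survive. These paths are infected in $\xi$.

Define the window $\Pi_w=(x+B_w)\times[t-w,t]$. With high probability, all paths from time $t-w$ into $\Pi_w$ stay in a large fixed box. Applying Lemma 6.1 to the sites of that box gives, for every $w$,
$$\mathbb P(\mathcal S,\ I\not\supseteq I^*\text{ on }\Pi_w)\to0\qquad\text{as }t\to\infty. \tag{6.1}$$

We will construct a space-time stationary function $\xi^*$ of the marks, whose infected set contains $I^*$, such that
$$\mathbb P(\mathcal S,\ \xi_t(x)\ne\xi^*_t(x))\to0 . \tag{6.2}$$
This suffices for Theorem 3(d). Time shifts of the marks are mixing, so $\xi_t^*$ is asymptotically independent of $\mathcal S$. Off $\mathcal S$, we have $\xi_t\to\mathbf S$. So complete convergence holds with $\nu$ the law of $\xi_0^*$. This law is stationary, being the limit of a Feller process.

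**The case $\lambda\le\lambda_*$.** Take $\lambda_1=\lambda$, and define $\xi^*$ from $I^*$ by the immunity rule of Section 3. We have $I_t\subseteq I_t^{\mathbb Z^d}$ and $\mathbb P(x\in I^{\mathbb Z^d}_t\setminus I^*_t)\to0$. So (6.1) improves to equality of $I$ and $I^*$ on $\Pi_w$. Equality implies $\xi_t(x)=\xi^*_t(x)$ whenever $x$ rings in $(t-w,t]$. Letting $w\to\infty$ gives (6.2).

**The case $\lambda>\lambda_*$.** Here we extend the shielding idea of [MSTV]. A *vacant trail* moves backward in time, may jump between neighbours at any time, and avoids the space-time set $I^*$. Consider the following property.

> **(V)** Almost surely, the set reached by vacant trails from $(0,0)$ is bounded.

Take two copies of the four-state process $\zeta$ with the same marks, whose infected sets contain $I^*$ on $\Pi_w$. In $\Pi_w$ they can differ only off $I^*$. A difference at a site can be created only by a difference at a neighbour. So a difference at $(x,t)$ can be traced along a vacant trail to the bottom or the sides of $\Pi_w$. Under (V), the probability that such a trail exists tends to $0$ as $w\to\infty$.

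The process started from the all-infected configuration at time $s$ contains $I^*$. Hence, under (V), its value at $(x,t)$ stabilizes as $s\to-\infty$. Call the limit $\xi^*_t(x)$. The same comparison, together with (6.1), gives (6.2). It remains to prove (V).

*Proof of (V) for $d=1$.* Take $\lambda_1=\lambda_*$. By Lemma 5.3(i) and ergodicity, almost surely some $z\in I_0^*$ has surviving paths. By Lemma 6.1, with probability tending to $1$ as $t\to\infty$, some such $(z,0)$ is joined to points on both sides of $(0,t)$. The two paths lie in $I^*$. By planarity they enclose every vacant trail from $(0,t)$. Stationarity gives (V).

*Proof of (V) for large $\mu$.* Take $p=1/2$ and $\lambda_1=\mu/(8d)$. For $\mu>32$, this is strictly admissible and $\lambda_1q>\lambda_{\rm CP}$.

Identify $(x,k)\in\mathbb Z^{d+1}$ with the cell $\{x\}\times[kh,(k+1)h]$. Its *parents* are $(x,k-1)$ and $(x-e_1,k-1)$. Call it *good* if both of the following hold:

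- $x$ has no active cross in $[(k-1)h,(k+1)h]$;
- in $((k-1)h,kh)$, a ring at $x$ leaves the gate open and the next ring is an arrow from $x-e_1$.

Given $\varepsilon>0$, choose $h$ small and then $\mu$ large, so that a cell is bad with probability at most $\varepsilon$. Cells with the same parity of $k$ are independent. So a finite set $F$ of cells is entirely bad with probability at most $\varepsilon^{|F|/2}$.

A cell that begins an infinite ancestral line of good cells lies in $I^*$. Let $U$ be the set of the other cells. It suffices to show that the nearest-neighbour components of $U$ are finite.

The set $U$ is the increasing union of the finite sets $U_N$, consisting of the cells of $[-N,N]^{d+1}$ from which no ancestral line, good inside this box, leaves the box. A cell of $U_N$ with a parent outside $U_N$ is bad.

In each $(x_1,k)$-plane, the parent relation defines a square lattice. Call the components of $U_N$ in these lattices *islands*. Suppose that the outer contour of an island has length $\ell$. Half of its edges separate a cell of the island from a parent. So the contour determines at least $\ell/4$ bad cells in the island. The island has at most $\ell^2$ cells, and at most $\ell3^\ell$ contours of length $\ell$ surround a given cell.

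A path in $U_N$ from the origin to distance $r$ yields a chain of distinct, successively adjacent islands whose contour lengths sum to at least $r$. Its probability is therefore at most
$$2^{-r}\sum_{n\ge1}\Big(\sum_{\ell\ge4}(2d+2)\,\ell^3\,6^\ell\,\varepsilon^{\ell/8}\Big)^n .$$
For small $\varepsilon$ this is at most $2^{-r}$, uniformly in $N$. This proves (V), and completes the proof of Theorem 3. ∎

## References

[AS] E. Andjel and R. Schinazi, A complete convergence theorem for an epidemic model, *J. Appl. Probab.* 33 (1996).

[BG] C. Bezuidenhout and G. Grimmett, The critical contact process dies out, *Ann. Probab.* 18 (1990), 1462–1482.

[BGS] J. van den Berg, G. Grimmett and R. Schinazi, Dependent random graphs and spatial epidemics, *Ann. Appl. Probab.* 8 (1998), 317–336.

[CS] C. Campailla and J. M. Swart, Equivalence of finite and infinite survival and sharpness of the phase transition for additive particle systems, arXiv:2611.11441.

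[D] R. Durrett, Oriented percolation in two dimensions, *Ann. Probab.* 12 (1984), 999–1040.

[DN] R. Durrett and C. Neuhauser, Epidemics with recovery in $D=2$, *Ann. Appl. Probab.* 1 (1991).

[H] T. E. Harris, A correlation inequality for Markov processes in partially ordered state spaces, *Ann. Probab.* 5 (1977).

[HW] A. Heeszel and M. Wascher, Epidemics with avoidance and isolation on $\mathbb Z^d$, arXiv:2609.03359.

[L1] T. M. Liggett, *Interacting Particle Systems*, Springer, 1985.

[L2] T. M. Liggett, *Stochastic Interacting Systems: Contact, Voter and Exclusion Processes*, Springer, 1999.

[LN] P. Lam and O. Nguyen, Supercriticality of the SIRS on random networks, arXiv:2604.28150.

[LSS] T. M. Liggett, R. H. Schonmann and A. M. Stacey, Domination by product measures, *Ann. Probab.* 25 (1997).

[MSTV] T. Mountford, R. Santos, C. Terra and M. E. Vares, The contact process with temporary immunity on $\mathbb Z$, arXiv:2611.19114.

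[RP] L. C. G. Rogers and J. W. Pitman, Markov functions, *Ann. Probab.* 9 (1981).

[S] J. M. Swart, A simple proof of exponential decay of subcritical contact processes, *Probab. Theory Related Fields* 170 (2018); arXiv:1603.09142.
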